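\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\HKE}{\mathrm{HKE}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title{Heat kernel bounds on Gromov--Hausdorff limits\\ without volume assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

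\begin{document}
\maketitle

\begin{abstract}
We prove that two-sided heat kernel estimates pass to every pointed Gromov--Hausdorff limit of finite Hausdorff dimension. Along a subsequence, the energy forms Mosco converge to a conservative, strongly local, regular Dirichlet form with the same estimates. No volume growth condition, doubling property or length structure is assumed. For limits of arbitrary dimension, everything except regularity persists if balls of equal radius have comparable volume. An example shows that regularity can then fail.
\end{abstract}

\section{Introduction}

Two-sided heat kernel bounds tie a diffusion to the geometry of its state space. Many state spaces of interest, among them fractals, tangent cones and asymptotic cones, arise as limits of simpler ones. It is therefore natural to ask when such bounds survive a passage to the limit.

For Riemannian manifolds this question goes back to Kasue and Kumura \cite{KK94}, and Kuwae and Shioya \cite{KS03} developed a general framework for it. In the Gaussian case there is a compactness theorem for uniformly volume doubling Dirichlet spaces with a uniform Poincar\'e inequality. It is due to Kasue, and a proof is given by Carron, Mondello and Tewodrose \cite{CMT24}. Resistance forms with uniform volume doubling are treated in \cite{CHK17}. The result closest to ours is that of Chen \cite[Theorem 1.2]{Che24}, who allows general space-time scaling. It concerns length spaces in which the volume of $B(x,r)$ is comparable to a doubling function of $r$ alone, and these functions are required to converge. In \cite[Remark 8.6]{Che24}, Chen asks for a stability theorem under weaker volume conditions. We show that none is needed if the limit is finite dimensional.

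By a \emph{metric measure space} $(X,d,m)$ we mean a proper metric space with a Radon measure of full support. We write $V(x,r):=m(B(x,r))$ for the volume of an open ball. All Dirichlet forms are symmetric; see \cite{FOT11} for terminology.

\begin{definition}
Let $\Psi$ be an increasing homeomorphism of $[0,\infty)$, and set
\begin{equation}\label{e.phi}
\Phi(s):=\sup_{r>0}\Big(\frac sr-\frac1{\Psi(r)}\Big).
\end{equation}
A Dirichlet form on $L^2(X,m)$ satisfies $\HKE(\Psi)$, with constants $C_1\ge1$, $c_2,c_3>0$ and $\delta\in(0,1]$, if it has a heat kernel $p_t$ such that, for each $t>0$ and almost all $x,y$,
\begin{align*}
p_t(x,y)&\le \frac{C_1}{V(x,\Psi^{-1}(t))}\exp\Big(-c_2t\Phi\Big(c_3\frac{d(x,y)}t\Big)\Big),\\
p_t(x,y)&\ge \frac{C_1^{-1}}{V(x,\Psi^{-1}(t))}\qquad\text{if }d(x,y)\le\delta\Psi^{-1}(t).
\end{align*}
\end{definition}

Here is our main theorem. The notions of convergence are recalled in Section \ref{s.gh}.

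\begin{theorem}\label{t.main}
For $j\in\mathbb N$, let $(\E_j,\F_j)$ be a regular, strongly local Dirichlet form on a metric measure space $(X_j,d_j,m_j)$, and let $o_j\in X_j$. Let $\Psi_j$, $1\le j\le\infty$, be increasing homeomorphisms of $[0,\infty)$. Suppose that:
\begin{enumerate}[label=\textup{(A\arabic*)},itemsep=1pt]
\item\label{A1} $(\E_j,\F_j)$ satisfies $\HKE(\Psi_j)$ with $C_1,c_2,c_3,\delta$ independent of $j$.
\item\label{A2} For some $C_0\ge1$ and $1<\beta\le\beta'$, all $j\le\infty$ and all $0<r\le R$,
\[C_0^{-1}(R/r)^{\beta}\le\Psi_j(R)/\Psi_j(r)\le C_0(R/r)^{\beta'}.\]
\item\label{A3} $\Psi_j\to\Psi_\infty$ locally uniformly.
\item\label{A4} $(X_j,d_j,o_j)$ converges to a proper space $(X_\infty,d_\infty,o_\infty)$ in the pointed Gromov--Hausdorff sense.
\item\label{A5} The measures are normalized so that $m_j(B(o_j,1))$ is bounded away from $0$ and $\infty$.
\end{enumerate}
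Suppose also that
\begin{enumerate}[label=\textup{(D)}]
\item\label{D} $(X_\infty,d_\infty)$ has finite Hausdorff dimension.
\end{enumerate}
Then there is a subsequence along which the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt]
\item\label{c.meas} The measures $m_j$ converge to a Radon measure $m_\infty$ with support $X_\infty$. If $(X_\infty,d_\infty)$ is a doubling metric space, then $m_\infty$ is a doubling measure.
\item\label{c.hke} There is a conservative, strongly local Dirichlet form $(\E_\infty,\F_\infty)$ on $L^2(X_\infty,m_\infty)$ that satisfies $\HKE(\Psi_\infty)$ with the same $C_1,c_2,c_3$ and with any $\delta'<\delta$.
\item\label{c.mosco} $\E_j$ Mosco converges to $\E_\infty$.
\item\label{c.reg} $(\E_\infty,\F_\infty)$ is regular.
\end{enumerate}
\end{theorem}

One would like to delete \ref{D} as well. The next theorem shows what remains true for homogeneous volumes, and the one after it shows that \ref{D} cannot be deleted.

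\begin{theorem}\label{t.hom}
Conclusions \ref{c.meas}--\ref{c.mosco} of Theorem \ref{t.main} remain true if \ref{D} is replaced by
\begin{enumerate}[label=\textup{(H)}]
\item\label{H} there is $C_{\mathrm h}$ with $m_j(B(x,r))\le C_{\mathrm h}m_j(B(y,r))$ for all $j\in\mathbb N$, $x,y\in X_j$ and $r>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.ex}
There is a sequence of compact spaces satisfying \ref{A1}--\ref{A5} and \ref{H}, with a single scale function $\Psi(r)\asymp r^2$, such that no subsequence of $\{\E_j\}$ Mosco converges to a regular Dirichlet form.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item[]
\item Condition \ref{A5} is no restriction. Multiplying $m_j$ and $\E_j$ by the same constant changes neither the semigroup nor \ref{A1}.
\item Theorem \ref{t.main} contains \cite[Theorem 1.2]{Che24}. The volume hypotheses made there imply \ref{A5} and make $X_\infty$ doubling, so \ref{D} holds. Two-sided volume bounds for $m_j$ pass to $m_\infty$ by \ref{c.meas}.
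\item Condition \ref{D} is qualitative and involves only the limit metric. The spaces $X_j$ need not be doubling or finite dimensional, and no chain condition is imposed.
\item Applied to a constant sequence, \ref{c.meas} says that on a doubling metric space, $\HKE(\Psi)$ for a regular, strongly local form forces volume doubling. The spaces in Theorem \ref{t.ex} show that this is false for general metric spaces.
\item The lower bound in \ref{A1} cannot be omitted either; see Example \ref{ex.peano}.
\end{enumerate}
\end{remark}

Let us describe the proofs. The usual consequences of $\HKE(\Psi)$, such as Harnack inequalities and H\"older continuity \cite{BGK12}, rely on volume doubling and are not available. We use instead that $t\mapsto\log V(x,\Psi^{-1}(t))$ is concave up to a bounded error. It follows that a point with a large doubling ratio is surrounded by exponentially many others (Lemma \ref{l.growth}). Under \ref{D} this prevents the measures from degenerating. The semigroups are then equicontinuous off the set $S$ of points where $m_\infty$ has infinite local dimension, and this gives Mosco convergence. For regularity we remove the discontinuities on $S$ at a small cost in energy. Under \ref{H}, equicontinuity is replaced by a dimension-free commutator estimate (Lemma \ref{l.comm}).

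Several ingredients come from earlier work. Iterating a survival estimate and iterating an oscillation inequality are classical techniques \cite{Bar98, BGK12}. Path continuity and near-diagonal lower bounds are also combined, under a volume hypothesis, by Li and Sun \cite{LS26}. Lemma \ref{l.comm} rests on the Thomas--Reiche--Kuhn sum rule, symmetrized as by Harrell and Stubbe \cite{HS10}. The spaces in Theorem \ref{t.ex} are infinite-dimensional versions of those of Laakso \cite{Laa00} and Barlow--Evans \cite{BE04}. Their heat kernels show the confinement effect known from lamplighter groups \cite{Rev03}.

Section \ref{s.gh} fixes the notions of convergence, and Section \ref{s.est} contains the estimates on a single space. The limit measure, heat kernel and Dirichlet form are constructed in Sections \ref{s.meas}, \ref{s.hk} and \ref{s.df}, which proves Theorems \ref{t.main} and \ref{t.hom}. Section \ref{s.ex} contains examples and the proof of Theorem \ref{t.ex}.

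\begin{notation}
A constant is \emph{structural} if it depends only on the constants in \ref{A1} and \ref{A2}. In Sections \ref{s.est}--\ref{s.df}, the letters $c,C$ denote positive structural constants that may vary from line to line. In Section \ref{s.ex} they are absolute, as are the constants implicit in $\lesssim$ and $\asymp$. We write $\overline B(x,r)$ for closed balls, $N_\varepsilon(A)$ for the open $\varepsilon$-neighborhood of $A$, $\osc$ for essential oscillation, $\E(f):=\E(f,f)$ and $\E_1(f):=\E(f)+\|f\|_2^2$. A set is \emph{$r$-separated} if its points are at mutual distance at least $r$.
\end{notation}

\section{Gromov--Hausdorff convergence}\label{s.gh}

Assumption \ref{A4} is equivalent to the following; see \cite{Her16}. There is a proper metric space $(Z,d)$ containing isometric copies of all $X_j$, $j\le\infty$, such that $o_j\to o:=o_\infty$ and, for every $R>0$,
\begin{equation}\label{e.haus}
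\sup_{x\in X_j\cap B(o,R)}d(x,X_\infty)+\sup_{x\in X_\infty\cap B(o,R)}d(x,X_j)\longrightarrow0 .
\end{equation}
One obtains $Z$ by gluing each $X_j$ to $X_\infty$ along an approximate isometry. We fix $Z$ and regard all measures as measures on $Z$. Convergence of measures means vague convergence. Suppose for the rest of this section that $m_j\to m_\infty$.

\begin{definition}
A norm-bounded sequence $f_j\in L^2(m_j)$ converges \emph{weakly} to $f\in L^2(m_\infty)$ if $\int f_j\varphi\dif m_j\to\int f\varphi\dif m_\infty$ for all $\varphi\in C_c(Z)$. It converges \emph{strongly} if also $\|f_j\|_2\to\|f\|_2$.

Extend each form by $+\infty$ off its domain. Then $\E_j$ \emph{Mosco converges} to $\E_\infty$ if $\E_\infty(f)\le\liminf\E_j(f_j)$ whenever $f_j\to f$ weakly, and every $f$ is the strong limit of a sequence with $\E_j(f_j)\to\E_\infty(f)$.
\end{definition}

These notions are equivalent to those of \cite{KS03}, which are used in \cite{Che24}. Bounded sequences have weakly convergent subsequences, norms are weakly lower semicontinuous, and the inner product of a weakly and a strongly convergent sequence converges \cite[Section 2.2]{KS03}.

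\begin{theorem}[{\cite{Mos94}, \cite[Theorem 2.4]{KS03}}]\label{t.ks}
Densely defined closed forms $\E_j$ Mosco converge to a densely defined closed form $\E_\infty$ if and only if their semigroups satisfy $P^j_tf_j\to P^\infty_tf$ strongly whenever $t>0$ and $f_j\to f$ strongly.
\end{theorem}

We use the following compactness criterion.

\begin{lemma}\label{l.crit}
Let $f_j\in L^2(m_j)$ be norm-bounded. Suppose that for every $\varepsilon>0$ there are disjoint bounded Borel sets $A_1,\dots,A_n\subset Z$ with $m_\infty(\partial A_i)=0$, and numbers $a_{ij}\in[0,1]$, such that
\[\limsup_{j\to\infty}\Big\|f_j-\sum_ia_{ij}\one_{A_i}\Big\|_{L^2(m_j)}\le\varepsilon .\]
Then a subsequence of $f_j$ converges strongly.
\end{lemma}
\begin{proof}
We may assume that $f_j\to f$ weakly and that $\|f_j\|_2$ converges. Given $\varepsilon$, pass to a further subsequence along which each $a_{ij}$ converges. The step functions then converge strongly to some $s$ with $\|f-s\|_2\le\varepsilon$. Hence $\lim\|f_j\|_2\le\|s\|_2+\varepsilon\le\|f\|_2+2\varepsilon$.
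\end{proof}

\section{Estimates on heat kernel and exit times}\label{s.est}

In this section $(\E,\F)$ is a regular, strongly local Dirichlet form on a single metric measure space $(X,d,m)$. It satisfies $\HKE(\Psi)$, with $\Psi$ as in \ref{A2}. Put
\[\rho:=\Psi^{-1},\qquad v(x,t):=V(x,\rho(t)),\qquad M(x,t):=\log\frac{v(x,2t)}{v(x,t)}.\]
By \ref{A2}, $\rho(2t)\le C\rho(t)$. Taking $r=\rho(t)$ in \eqref{e.phi} gives
\begin{equation}\label{e.ue}
p_t(x,y)\le Cv(x,t)^{-1}e^{-cd(x,y)/\rho(t)}.
\end{equation}
The first lemma uses neither regularity nor locality.

\begin{lemma}\label{l.basic}
Let $x\in X$ and $t>0$.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt]
\item If $d(x,y)<\delta r$, then $V(y,r)\le C_1^2V(x,r)$.
\item Let $g$ be a bounded probability density vanishing outside $B(x,\delta\rho(t)/2)$. Then $P_tg\ge c/v(x,t)$ a.e.\ on this ball, and $P_tg\le Cv(x,t)^{-1}e^{-cd(x,\cdot)/\rho(t)}$ a.e.\ on $X$.
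\item With $M=M(x,t)$ and $s=t/(1+M)$,
\begin{align}
v(x,t+u)&\ge ce^{uM/t}v(x,t)&&(0\le u\le t),\label{e.ca}\\
v(x,T+s)&\le Cv(x,T)&&(T\ge2t),\label{e.cb}\\
M(x,t')&\ge (t'/t)M-C&&(0<t'\le t).\label{e.cc}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\varepsilon>0$ with $d(x,y)+2\varepsilon<\delta(r-\varepsilon)$. At time $\Psi(r-\varepsilon)$, compare the lower bound for the kernel at $(x',y')$ with the upper bound at $(y',x')$. This gives $V(y',r-\varepsilon)\le C_1^2V(x',r-\varepsilon)$ for a.e.\ $(x',y')\in B(x,\varepsilon)\times B(y,\varepsilon)$. Hence $V(y,r-2\varepsilon)\le C_1^2V(x,r)$, and we let $\varepsilon\downarrow0$.

(2) Write $P_tg(y)=\int p_t(z,y)g(z)\dif m(z)$, and use (1), \eqref{e.ue} and the lower bound.

(3) Let $t_0>0$ be smaller than all the times involved, and let $g$ be as in (2) for $t_0$. The function $h(u):=-\log\langle P_ug,g\rangle$ is concave, by the spectral theorem and H\"older's inequality. By (2), $|h(u)-\log v(x,u)|\le C$ for $u\ge t_0$. So the mean slope of $h$ on $[t,2t]$ differs from $M/t$ by at most $C/t$. The mean slopes on $[t,t+u]$ and $[t',2t']$ are no smaller, and the mean slope on $[T,T+s]$ is no larger.
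\end{proof}

Let $(\X_u,\mathbb P_y)$ be the associated Hunt process, and let $\tau_D$ be its exit time from $D$. It is a diffusion with no killing inside $X$ \cite[Theorem 4.5.3]{FOT11}. Since $X$ is proper, $\X_{\tau_D}\in\partial D$ on $\{\tau_D<\infty\}$ if it starts in a bounded open set $D$. Each argument below uses countably many statements that hold quasi-everywhere (q.e.). We discard a properly exceptional set outside which they all hold.

\begin{lemma}\label{l.exit}
There are structural $K\ge1$ and $\kappa\in(0,1)$ with the following property. Let $x\in X$, $t>0$, $s=t/(1+M(x,t))$ and $r\ge\rho(2t)$. Then, for q.e.\ $y\in B(x,\delta r/2)$,
\begin{gather}
\mathbb E_y\exp(-\tau_{B(x,Kr)}/s)\le e^{-\kappa},\label{e.surv}\\
\mathbb P_y(\tau_{B(x,R)}\le u)\le Ce^{u/s}(r/R)^{c}\qquad(R,u>0).\label{e.tail}
\end{gather}
In particular, $(\E,\F)$ is conservative.
\end{lemma}
\begin{proof}
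Put $T=\Psi(r)$, let $g$ be the normalized indicator of $B(x,\delta r/2)$, and set $h_u(y)=\mathbb E_yg(\X_u)$. This is a quasi-continuous version of $P_ug$ \cite[Theorem 4.2.3]{FOT11}. So the bounds of Lemma \ref{l.basic}(2) hold q.e.\ for each $u\ge T$.

Fix $K'\ge1$. Let $\sigma$ be the first time in $\{ks2^{-n}:0\le k\le2^n\}$ at which $\X$ is outside $\overline B(x,K'r)$. On the event $\Omega_n$ that there is no such time, put $\sigma=s$. The Markov property and $\rho(T+s)\le Cr$ give
\[\frac c{v(x,T+s)}\le h_{T+s}(y)=\mathbb E_yh_{T+s-\sigma}(\X_\sigma)\le\frac C{v(x,T)}\big(\mathbb P_y(\Omega_n)+e^{-cK'}\big).\]
By \eqref{e.cb}, $\mathbb P_y(\Omega_n)\ge c$ if $K'$ is a large structural constant. Letting $n\to\infty$ yields $\mathbb P_y(\tau_{B(x,Kr)}>s)\ge c$ with $K=K'+1$. This implies \eqref{e.surv}.

Now let $r_k=(4K/\delta)^kr$. The process leaves $B(x,Kr_k)$ at a point of $B(x,\delta r_{k+1}/2)$. The strong Markov property therefore gives $\mathbb E_y\exp(-\tau_{B(x,Kr_k)}/s)\le e^{-\kappa(k+1)}$, and \eqref{e.tail} follows from Markov's inequality. Letting $R\to\infty$ shows that the lifetime is infinite.
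\end{proof}

The next lemma is our substitute for a volume hypothesis.

\begin{lemma}\label{l.growth}
There are structural $c_*>0$ and $C_*\ge1$ with the following property. Let $L\ge C_*$ and $r=\rho(t)$. Suppose that every $(\delta r/4)$-separated subset of $B(x,Lr)$ has at most $N$ points, and that $M(x,t)\ge C_*(N+L)$. Then $B(x,Lr)$ contains a $(\delta r/4)$-separated set of at least $e^{c_*L}$ points $z$ with $M(z,t)\ge M(x,t)/2$.
\end{lemma}
\begin{proof}
Write $M=M(x,t)$. Take a maximal $(\delta r/4)$-separated subset of $B(x,Lr)$ containing $x$, and join two of its points if their distance is less than $\delta r$. Let $\mathcal C$ be the component of $x$ in this graph. By Lemma \ref{l.basic}(1), $M(\cdot,t)$ changes by at most $4\log C_1$ along an edge. Hence, for $C_*$ large,
\[M/2\le M(z,t)\le2M\qquad(z\in\mathcal C).\]
It remains to bound $\#\mathcal C$ from below.

Let $U=\bigcup_{z\in\mathcal C}B(z,\delta r/4)$. The balls of radius $\delta r/4$ around the other points of the net are disjoint from $U$ and cover $B(x,Lr)\setminus U$. So a continuous path from $B(x,\delta r/4)$ stays in $U$ until it leaves $B(x,Lr)$.

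When the process is at a point of $B(z,\delta r/4)$ with $z\in\mathcal C$, run it until it leaves $B(z,K\rho(2t))$. During such a stage it moves by at most $K_1r$, with $K_1\ge1$ structural. By \eqref{e.surv} and $1+M(z,t)\le3M$, the duration $\tau$ of the stage satisfies $\mathbb E e^{-3M\tau/t}\le e^{-\kappa}$. From $B(x,\delta r/4)$, at least $\lfloor(L-1)/K_1\rfloor$ stages are completed before the process leaves $B(x,Lr)$. With $a=\kappa/(6K_1)$ we obtain
\[\mathbb E_y\exp(-3M\tau_{B(x,Lr)}/t)\le Ce^{-6aL}\quad\text{for q.e. }y\in B(x,\delta r/4).\]
Put $u=aLt/M\le t$. Then $\mathbb P_y(\tau_{B(x,Lr)}\le u)\le Ce^{-3aL}\le1/2$ for $C_*$ large. Thus $P_u\one_U\ge1/2$ a.e.\ on $B(x,\delta r/4)$.

Let $g_z$ be the normalized indicator of $B(z,\delta r/4)$, and put $G=\sum_{z\in\mathcal C}v(z,t)g_z$. By Lemma \ref{l.basic}(2), $P_tG\ge c\one_U$. Using that lemma again and then \eqref{e.ca}, we find that a.e.\ on $B(x,\delta r/4)$,
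\[\frac c2\le P_{t+u}G\le C\sum_{z\in\mathcal C}\frac{v(z,t)}{v(z,t+u)}\le C\,\#\mathcal C\,e^{-aL/2}.\]
Hence $\#\mathcal C\ge e^{aL/4}$ if $C_*$ is large.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{t.hom}.

\begin{lemma}\label{l.comm}
Suppose that $p_{2t}\le W$ a.e.\ for a constant $W$. Then for all $f\in\F$,
\begin{equation}\label{e.comm}
\iint(f(x)-f(z))^2p_t(x,z)^2\dif m(x)\dif m(z)\le tW\E(f).
\end{equation}
If also $p_{2t}\ge\theta W$ a.e.\ on $\{d\le\delta\rho(2t)\}$, with $\theta>0$, then there is $G\ge0$ with $\|G\|_2^2\le\theta^{-2}t\E(f)$ and
\begin{equation}\label{e.haj}
|f(x)-f(y)|\le G(x)+G(y)\quad\text{for a.e.\ $(x,y)$ with }d(x,y)\le\delta\rho(2t).
\end{equation}
\end{lemma}
\begin{proof}
Since $\|P_t\|_{2\to\infty}^2=\|P_{2t}\|_{1\to\infty}$, we have $\int p_t(x,z)^2\dif m(z)\le W$ for a.e.\ $x$. By Fatou's lemma and monotone convergence, it suffices to prove \eqref{e.comm} for $f\in\F\cap C_c(X)$ and for the kernel $p_t^D$ of the part of $\E$ on a ball $D$.

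That kernel is bounded at every time. So the part form has an orthonormal basis of bounded eigenfunctions $\phi_i$, whose eigenvalues satisfy $\sum_ie^{-u\lambda_i}<\infty$ for all $u>0$. Take the $\phi_i$ quasi-continuous and put $f_{ik}=\langle f\phi_i,\phi_k\rangle$. Let $\Gamma(f)$ be the energy measure, normalized to have total mass $\E(f)$. By the Leibniz rule,
\[\sum_k(\lambda_k-\lambda_i)f_{ik}^2=\E(f\phi_i)-\E(\phi_i,f^2\phi_i)=\int\phi_i^2\dif\Gamma(f).\]
The bound $\sum_ie^{-2t\lambda_i}\phi_i^2\le W$ holds a.e., hence q.e., hence $\Gamma(f)$-a.e. Multiply the last display by $e^{-2t\lambda_i}$ and sum over $i$. The double series converges absolutely because $\sum_kf_{ik}^2\le\|f\|_\infty^2$. Symmetrizing gives
\[\frac12\sum_{i,k}(\lambda_k-\lambda_i)(e^{-2t\lambda_i}-e^{-2t\lambda_k})f_{ik}^2\le W\E(f).\]
Since $(a^2-b^2)\log(a/b)\ge2(a-b)^2$ for $a,b>0$, we get
\[\sum_{i,k}(e^{-t\lambda_i}-e^{-t\lambda_k})^2f_{ik}^2\le tW\E(f).\]
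The left side is the squared Hilbert--Schmidt norm of $fP_t^D-P_t^Df$, whose kernel is $(f(x)-f(z))p^D_t(x,z)$. This proves \eqref{e.comm}.

Put $g(x)^2=\int(f(x)-f(z))^2p_t(x,z)^2\dif m(z)$. By the Cauchy--Schwarz inequality,
\begin{align*}
|f(x)-f(y)|p_{2t}(x,y)&\le\int\big(|f(x)-f(z)|+|f(y)-f(z)|\big)p_t(x,z)p_t(y,z)\dif m(z)\\
&\le\sqrt W\,(g(x)+g(y)).
\end{align*}
Take $G=g/(\theta\sqrt W)$.
\end{proof}

\section{Measure on limit space}\label{s.meas}

In Sections \ref{s.meas}--\ref{s.df} we assume \ref{A1}--\ref{A5}, together with \ref{D} or \ref{H}. Objects attached to $X_j$ carry the index $j$. Note that $\rho_j\to\rho_\infty$ pointwise, by \ref{A3}.

\begin{proposition}\label{p.M}
For all $t,R>0$, $\ \sup\{M_j(x,t):j\in\mathbb N,\ x\in X_j\cap B(o,R)\}<\infty$.
\end{proposition}
\begin{proof}
Since $Z$ is proper, the balls $X_j\cap B(x,\rho_j(2t))$ in question are covered by a bounded number of balls of radius $\rho_j(t)$ centered in $X_j$. Under \ref{H} this proves the claim.

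Assume \ref{D}. Call $(x,t)\in X_\infty\times(0,\infty)$ \emph{singular} if, along some subsequence, there are $x_j\in X_j$ with $x_j\to x$ and $M_j(x_j,t)\to\infty$. For each fixed $j$ the supremum over $x$ is finite, so it suffices to exclude singular pairs.

Let $(x,t)$ be singular. By \eqref{e.cc}, so is $(x,t')$ for every $t'<t$. Fix $L\ge C_*$ and put $n=\lceil e^{c_*L}\rceil$. Lemma \ref{l.growth} applies at $x_j$ for large $j$ in the subsequence, because $N$ stays bounded by properness of $Z$. In the limit we obtain a $(\delta\rho_\infty(t)/4)$-separated set of $n$ points $z\in X_\infty\cap\overline B(x,L\rho_\infty(t))$ for which $(z,t)$ is singular.

Put $\theta=\delta/(32L)$ and $r_k=\theta^k\rho_\infty(t)$. Iterating the previous paragraph gives points $x_w$, indexed by finite words over $\{1,\dots,n\}$, with the following property: if $w$ has length $k$, then $x_{w1},\dots,x_{wn}$ lie in $\overline B(x_w,Lr_k)$ and are $(\delta r_k/4)$-separated. Each infinite word determines a limit point in $X_\infty$. This point is within $2Lr_{k+1}=\delta r_k/16$ of the point indexed by the first $k+1$ letters. So words that first differ in letter $k+1$ give points at distance at least $\delta r_k/8$.

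Consequently, the image of the uniform product measure gives mass at most $n^{-k-1}$ to any set of diameter less than $\delta r_k/8$. By the mass distribution principle,
\[\dim_{\mathrm H}X_\infty\ge\frac{c_*L}{\log(32L/\delta)}.\]
For large $L$ this contradicts \ref{D}.
\end{proof}

\begin{proof}[Proof of conclusion \ref{c.meas}]
Apply Proposition \ref{p.M} at finitely many times $2^kt$, and use \ref{A5}. This shows that $\sup_jm_j(B(o,R))<\infty$ for all $R$. It also shows that $\liminf_jm_j(B(x_j,r))>0$ whenever $X_j\ni x_j\to x$ and $r>0$. So a subsequence of $m_j$ converges to a Radon measure $m_\infty$, and $\supp m_\infty=X_\infty$ by \eqref{e.haus}.

Suppose that $X_\infty$ is doubling. Then $(\delta r/4)$-separated subsets of its closed balls of radius $Lr$ have at most $N(L)$ points, where $N(L)$ grows polynomially. Fix $L\ge C_*$ with $e^{c_*L}>N(L)$. Let $X_j\ni x_j\to x$ and $t>0$. By compactness, for large $j$ the bound $N(L)$ also holds in $X_j\cap B(x_j,L\rho_j(t))$. Lemma \ref{l.growth} then forces $M_j(x_j,t)<M_*:=C_*(N(L)+L)$. Hence
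\[V_\infty(x,\rho_\infty(2t))\le e^{M_*}m_\infty(\overline B(x,\rho_\infty(t))).\]
Approximating $t$ from below, we may replace the closed ball by the open one. By \ref{A2}, $m_\infty$ is doubling.
\end{proof}

We pass to this subsequence. Let $\eta_j(R,\varepsilon,u)$ be the least number that bounds $\mathbb P^j_y(\tau_{B(y,\varepsilon)}\le u)$ for q.e.\ $y\in X_j\cap B(o,R)$, and put $\eta=\limsup_j\eta_j$.

\begin{lemma}\label{l.tight}
For every $R$, we have $\lim_{u\downarrow0}\eta(R,\varepsilon,u)=0$ for each $\varepsilon>0$, and $\lim_{\varepsilon\to\infty}\eta(R,\varepsilon,u)=0$ for each $u>0$.
\end{lemma}
\begin{proof}
Fix $t$, and let $\overline M$ be the supremum in Proposition \ref{p.M}. Cover $X_j\cap B(o,R)$ by countably many balls centered in it, of radius $\min(\varepsilon,\delta\rho_j(2t))/2$. Applying \eqref{e.tail} at their centers gives
\[\eta(R,\varepsilon,u)\le Ce^{u(1+\overline M)/t}(\rho_\infty(2t)/\varepsilon)^c .\]
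This proves the second claim. For the first, let $u\downarrow0$ and then $t\downarrow0$.
\end{proof}

\section{Heat kernel on limit space}\label{s.hk}

Consider the set
\[S:=\Big\{x\in X_\infty:\lim_{r\downarrow0}r^{-n}V_\infty(x,r)=0\text{ for all }n\in\mathbb N\Big\}.\]
We first show that $S$ is small under \ref{D}, and that the semigroups are equicontinuous off $S$.

\begin{lemma}\label{l.cover}
Assume \ref{D}. Let $S'\subset S$, $\lambda\ge1$ and $\varepsilon>0$. Then $S'$ is covered by countably many balls $B(x_i,r_i)$ with $x_i\in S'$, $r_i\le\varepsilon$ and
\[\sum_i\frac{V_\infty(x_i,\lambda r_i)}{\Psi_\infty(r_i)}\le\varepsilon.\]
In particular, $m_\infty(S)=0$.
\end{lemma}
\begin{proof}
Fix $n>\dim_{\mathrm H}X_\infty$. By \ref{A2}, $S'$ is the union of the sets
\[S_l=\{x\in S':V_\infty(x,\lambda r)\le r^n\Psi_\infty(r)\text{ for all }r\le1/l\},\qquad l\in\mathbb N.\]
Each $S_l$ has zero $n$-dimensional Hausdorff measure. Cover it by balls centered in $S_l$ with radii $r_i\le\min(\varepsilon,1/l)$ and $\sum r_i^n\le2^{-l}\varepsilon$.
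\end{proof}

\begin{lemma}\label{l.equi}
Let $x\in X_\infty\setminus S$ and $T,\varepsilon>0$. There is $r_*>0$ such that, for all large $j$ and all Borel $f:X_j\to[0,1]$, we have $\osc_{B(x,r_*)}P^j_Tf\le\varepsilon$.
\end{lemma}
\begin{proof}
Fix a structural $\varepsilon_0\le\delta/2$ with $\varepsilon_0\rho_j(t)\le\rho_j(t/2)$ for all $j,t$. Choose $X_j\ni x_j\to x$. There is $A>1$ such that
\begin{equation}\label{e.good}
V_\infty(x,2r)<AV_\infty(x,\varepsilon_0r/2)
\end{equation}
for arbitrarily small $r$. Indeed, otherwise $V_\infty(x,\varepsilon_0r/4)/V_\infty(x,r)\to0$ as $r\downarrow0$, which implies $x\in S$.

Fix $r$ satisfying \eqref{e.good}. For large $j$ we have $V_j(x_j,r)\le AV_j(x_j,\varepsilon_0r)$. With $t=\Psi_j(r)$, this gives $M_j(x_j,t/2)\le\log A$. Let $\nu$ be the normalized restriction of $m_j$ to $B(x_j,\varepsilon_0r)$, and put $\theta=(C_1^3A)^{-1}$. For a.e.\ $y$ in this ball, the probability measure $\mu_y=p^j_t(y,\cdot)m_j$ satisfies
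\[\mu_y\ge\theta\nu,\qquad\mu_y(B(x_j,R)^c)\le CA^2(r/R)^c.\]
The first inequality follows from the lower heat kernel bound and Lemma \ref{l.basic}(1). The second is \eqref{e.tail} with $t/2$ in place of $t$. Subtracting the common part $\theta\nu$, we get for every Borel $h:X_j\to[0,1]$
\begin{equation}\label{e.osc}
\osc_{B(x_j,\varepsilon_0r)}P_t^jh\le(1-\theta)\osc_{B(x_j,R)}h+2CA^2(r/R)^c.
\end{equation}

Choose $n$ with $(1-\theta)^n\le\varepsilon/2$, and put $r_0=1$. Choose successively $r_1,\dots,r_n$ satisfying \eqref{e.good}, so small that $\sum_{k\ge1}\Psi_\infty(r_k)<T$ and that the last term in \eqref{e.osc} is at most $\theta\varepsilon/2$ for $r=r_k$, $R=\varepsilon_0r_{k-1}$. For large $j$, set $T_k=T-\sum_{i>k}\Psi_j(r_i)>0$, and let $a_k$ be the oscillation of $P^j_{T_k}f$ on $B(x_j,\varepsilon_0r_k)$. Then $a_0\le1$ and $a_k\le(1-\theta)a_{k-1}+\theta\varepsilon/2$, so $a_n\le\varepsilon$. Take $r_*=\varepsilon_0r_n/2$.
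\end{proof}

\begin{proposition}\label{p.cpt}
Let $t>0$ and $\varphi\in C_c(Z)$ with $0\le\varphi\le1$. Every subsequence of $f_j=P_t^j\varphi$ has a strongly convergent subsequence.
\end{proposition}
\begin{proof}
Let $\supp\varphi\subset B(o,R_0)$. By symmetry of $P_t^j$,
\begin{equation}\label{e.L1}
\int_{B(o,R)^c}f_j\dif m_j\le m_j(B(o,R_0))\,\eta_j(R_0,R-R_0,t).
\end{equation}
Since $0\le f_j\le1$, Lemma \ref{l.tight} shows that it suffices to find the step functions of Lemma \ref{l.crit} on a fixed ball $\overline B=\overline B(o,R)\subset Z$. We take for $a_{ij}$ the $m_j$-average of $f_j$ over $A_i$, or $0$ if $m_j(A_i)=0$.

Assume \ref{D}, and let $\varepsilon>0$. By Lemma \ref{l.cover} there is a compact set $F\subset(X_\infty\cap\overline B)\setminus S$ with $m_\infty(\overline B\setminus F)<\varepsilon$. By Lemma \ref{l.equi}, $F$ is covered by finitely many open balls on each of which $\osc f_j\le\varepsilon$ for large $j$. We may take them centered in $F$, with radii at most $1$ and $m_\infty$-null boundaries. Make them disjoint to obtain the $A_i$. As $\overline B\setminus\bigcup A_i$ is compact, its $m_j$-measure is eventually less than $\varepsilon$. The squared error on $\overline B\cup\bigcup A_i$ is therefore at most $\varepsilon^2m_j(B(o,R+1))+\varepsilon$ for large $j$.

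Assume \ref{H}, and let $u>0$. Lemma \ref{l.comm} applies at time $u$, with $W=C_1C_{\mathrm h}/v_j(o_j,2u)$ and $\theta=(C_1C_{\mathrm h})^{-2}$. Cover $\overline B$ by finitely many disjoint Borel sets $A_i$ with $m_\infty$-null boundaries and diameters less than $\delta\rho_\infty(2u)/2$. For large $j$, \eqref{e.haj} gives
\[\sum_i\int_{A_i}|f_j-a_{ij}|^2\dif m_j\le2\|G\|_2^2\le2\theta^{-2}u\E_j(f_j)\le2\theta^{-2}\frac ut\|\varphi\|_{L^2(m_j)}^2 .\]
This is uniformly small when $u$ is small.
\end{proof}

\begin{theorem}\label{t.Q}
There are a subsequence and a strongly continuous, conservative, symmetric Markov semigroup $\{Q_t\}$ on $L^2(m_\infty)$ such that $P^j_tf_j\to Q_tf$ strongly whenever $t>0$ and $f_j\to f$ strongly. It has a kernel $q_t$ satisfying the bounds stated in conclusion \ref{c.hke}.
\end{theorem}
\begin{proof}
\emph{The semigroup.} Take countably many $\varphi$ as in Proposition \ref{p.cpt} whose span is dense in $L^2(m_\infty)$. By a diagonal argument, $P^j_t\varphi$ converges strongly for all these $\varphi$ and all rational $t>0$. The $P^j_t$ are contractions, and $\|P^j_t-P^j_u\|\le|t-u|/\min(t,u)$ by the spectral theorem. So the convergence extends to all strongly convergent sequences and all $t>0$. It defines contractions $Q_t$, which inherit symmetry, the semigroup law and the Markov property.

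By \eqref{e.L1} and Lemmas \ref{l.exit} and \ref{l.tight}, $\int Q_t\varphi\dif m_\infty=\int\varphi\dif m_\infty$ for $\varphi\in C_c(Z)$. Thus $Q_t$ is conservative. If $\varphi$ is supported in $B(o,R)$, then for every $\varepsilon>0$,
\begin{align*}
\|\varphi-Q_t\varphi\|_2^2&\le2\lim_j\langle\varphi-P^j_t\varphi,\varphi\rangle\\
&\le2\|\varphi\|_{L^1(m_\infty)}\Big(\sup_{d(x,y)\le\varepsilon}|\varphi(x)-\varphi(y)|+2\|\varphi\|_\infty\eta(R,\varepsilon,t)\Big).
\end{align*}
Strong continuity now follows from Lemma \ref{l.tight}.

\emph{The upper bound.} Fix $0<a<b<\rho_\infty(t)$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,a]$ and to $0$ on $[b,\infty)$. The functions $w_j(x)=\int\chi(d(x,y))\dif m_j(y)$ converge locally uniformly on $Z$ to $w_\infty$, which is positive on $X_\infty$. For large $j$ and every $r>0$,
\[p^j_t(x,y)\le\frac{C_1}{w_j(x)}\exp\Big(-c_2\Big(\frac{c_3d(x,y)}r-\frac t{\Psi_j(r)}\Big)\Big).\]
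Testing against products $\varphi(x)\psi(y)$ shows that the measures $p_t^j\,m_j\otimes m_j$ converge vaguely to a measure representing $Q_t$. Hence $Q_t$ has a kernel $q_t$ obeying the same bound with $j=\infty$. Use $w_\infty\ge V_\infty(\cdot,a)$, let $a\uparrow\rho_\infty(t)$, and optimize over rational $r$.

\emph{The lower bound.} Given $t'<t$, choose $a>\rho_\infty(t')$ above. Then $V_j(\cdot,\rho_j(t'))\le w_j$ for large $j$, while $w_\infty\le V_\infty(\cdot,\rho_\infty(t))$. Therefore
\[q_{t'}(x,y)\ge C_1^{-1}V_\infty(x,\rho_\infty(t))^{-1}\quad\text{a.e.\ on }\{d(x,y)<\delta\rho_\infty(t')\}.\]
Let $t'\uparrow t$ and use the strong continuity of the semigroup.
\end{proof}

\section{Dirichlet form on limit space and Mosco convergence}\label{s.df}

Let $(\E_\infty,\F_\infty)$ be the Dirichlet form of $\{Q_t\}$. By conservativeness, for $f\in L^2(m_\infty)$,
\begin{equation}\label{e.form}
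\E_\infty(f)=\lim_{t\downarrow0}\frac1{2t}\iint(f(x)-f(y))^2q_t(x,y)\dif m_\infty(x)\dif m_\infty(y),
\end{equation}
and $f\in\F_\infty$ exactly when this limit is finite.

\begin{proof}[Proof of conclusions \ref{c.hke} and \ref{c.mosco}]
In view of Theorems \ref{t.Q} and \ref{t.ks}, only strong locality remains. Let $f,g\in\F_\infty$, with $F=\supp g$ compact and $f$ constant on $N_{5\varepsilon}(F)$. By truncation we may assume that $f$ and $g$ are bounded.

Put $D=X_j\cap N_{2\varepsilon}(F)$. Choose $R$ with $N_{5\varepsilon}(F)\subset B(o,R)$, and $u>0$ with $\eta(R,\varepsilon,u)<1/2$. For large $j$, the semigroup $P^D$ of the process on $X_j$ killed outside $D$ satisfies $P^D_u\one_D\ge1/2$ on $N_\varepsilon(F)$. By the spectral theorem,
\[\int_{N_\varepsilon(F)}\mathbb P^j_y(\tau_D\le t)\dif m_j(y)\le2\langle P_u^D\one_D,\one_D-P^D_t\one_D\rangle\le\frac{2t}um_j(D).\]
The strong Markov property at $\tau_D$ then gives
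\[\int_{N_\varepsilon(F)}P^j_t\one_{N_{4\varepsilon}(F)^c}\dif m_j\le\frac{2t}um_j(D)\,\eta_j(R,\varepsilon,t).\]
Let $j\to\infty$, using continuous test functions. By Lemma \ref{l.tight}, $\int_FQ_t\one_{N_{5\varepsilon}(F)^c}\dif m_\infty=o(t)$ as $t\downarrow0$. Consequently
\[\E_\infty(f,g)=\lim_{t\downarrow0}\frac1t\iint g(x)(f(x)-f(y))q_t(x,y)\dif m_\infty(y)\dif m_\infty(x)=0.\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{t.hom}. For the rest of the section we assume \ref{D}, work on $X_\infty$, and drop the index $\infty$. For bounded $u$, put
\[\omega_u(x):=\inf_{r>0}\osc_{B(x,r)}u .\]
This function is upper semicontinuous. If it vanishes identically, then $u$ has a continuous version. Let $\mathcal A$ be the vector space of bounded $u\in\F$ with compact support and $\omega_u=0$ on $X\setminus S$.

\begin{lemma}\label{l.cut}
The space $\mathcal A$ is $\E_1$-dense in $\F$. Moreover, there is a structural $\Lambda>2$ such that, for all $x\in X$, $r>0$ and $k\in\mathbb N$, some $\psi\in\mathcal A$ satisfies $0\le\psi\le1$ and
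\[\psi=1\text{ on }B(x,r),\quad\psi=0\text{ off }B(x,\Lambda^kr),\quad\omega_\psi\le\frac1k,\quad\E(\psi)\le C\frac{V(x,\Lambda^kr)}{\Psi(r)}.\]
\end{lemma}
\begin{proof}
Let $0\le g\in C_c(X)$. Lemma \ref{l.equi} and Theorem \ref{t.Q} give $\omega_{Q_tg}=0$ off $S$. By \eqref{e.ue}, $Q_tg$ is bounded and tends to $0$ at infinity. So $(Q_tg-\varepsilon)_+\in\mathcal A$. As $\varepsilon\downarrow0$, these functions converge to $Q_tg$ in $\E_1$ \cite[Theorem 1.4.2]{FOT11}. The functions $Q_tg$ span a dense subspace of $\F$, which proves the first claim.

Put $r'=4r/\delta$ and $t=\Psi(r')$. Let $g\in C_c(B(x,r))$ be a probability density, and set $h=V(x,r')Q_tg$. Apply Lemma \ref{l.basic}(2) with $\delta/2$ in place of $\delta$. For structural $c_0>0$ and $\Lambda\ge4/\delta$, it gives $h\ge c_0$ on $B(x,r)$ and $h\le c_0/2$ off $B(x,\Lambda r/2)$. Also
\[\E(h)\le V(x,r')^2t^{-1}\langle Q_tg,g\rangle\le CV(x,\Lambda r)/\Psi(r).\]
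Put $\psi_r=\min\{(2h/c_0-1)_+,1\}\in\mathcal A$. Then $\omega_{\psi_r}$ vanishes outside the annulus $\{r\le d(x,\cdot)\le\Lambda r/2\}$. These annuli are disjoint for the radii $r,\Lambda r,\Lambda^2r,\dots$. Hence $\psi=k^{-1}\sum_{i=0}^{k-1}\psi_{\Lambda^ir}$ has all the required properties.
\end{proof}

\begin{lemma}\label{l.smooth}
Let $u\in\mathcal A$ with $\sup\omega_u<\theta$, and let $\theta',\varepsilon>0$. There is $u'\in\mathcal A$ with
\[\omega_{u'}\le\theta',\qquad\|u'-u\|_\infty\le\theta,\qquad\E_1(u'-u)\le\varepsilon^2,\qquad\supp u'\subset N_\varepsilon(\supp u).\]
\end{lemma}
\begin{proof}
The set $F=\{\omega_u\ge\theta'\}$ is a compact subset of $S\cap\supp u$. By compactness, there is $r_0\in(0,\varepsilon)$ with $\osc_{B(x,r_0)}u\le\theta$ for all $x\in F$. Put $H=\|u\|_\infty$ and fix $k$ with $2H/k\le\theta'$.

Let $0<\zeta<\Lambda^{-k}r_0$. By Lemma \ref{l.cover}, $F$ is covered by balls $B(x_i,r_i)$, $1\le i\le n$, with $x_i\in F$, $r_i\le\zeta$ and $\sum_iV(x_i,\Lambda^kr_i)/\Psi(r_i)\le\zeta$. Let $\psi_i$ be the corresponding cutoff functions from Lemma \ref{l.cut}, and let $a_i$ be the average of $u$ over $B(x_i,r_0)$. Define $u_0=u$ and
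\[u_i=\operatorname{median}\big(u_{i-1},\ a_i-2H(1-\psi_i),\ a_i+2H(1-\psi_i)\big).\]
The value of $u_i$ always lies between $u_{i-1}$ and $a_i$. By induction, $|u_i|\le H$, and $u_i=u_{i-1}$ where $\psi_i=0$. Where $\psi_i>0$ we have $|a_i-u|\le\theta$. So $|u_i-u|\le\theta$ a.e., again by induction.

The median is $1$-Lipschitz for the maximum norm on $\mathbb R^3$. Hence
\[|u_i(x)-u_i(y)|\le\max\{|u_{i-1}(x)-u_{i-1}(y)|,\ 2H|\psi_i(x)-\psi_i(y)|\}.\]
With \eqref{e.form}, this gives $u_i\in\mathcal A$ and
\[\omega_{u_i}\le\max(\omega_{u_{i-1}},\theta'),\qquad\E(u_i)\le\E(u_{i-1})+4H^2\E(\psi_i).\]
Since $u_i$ is constant on $B(x_i,r_i)$ and these balls cover $F$, we get $\omega_{u_n}\le\theta'$ everywhere.

Finally, $\E(u_n)\le\E(u)+CH^2\zeta$, and $u_n=u$ outside a set of measure at most $\zeta\Psi(\zeta)$. As $\zeta\downarrow0$, the functions $u_n$ therefore converge to $u$ in $L^2$, and the upper limit of their energies is at most $\E(u)$. So they converge in $\E_1$. Take $u'=u_n$ with $\zeta$ small.
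\end{proof}

\begin{proof}[Proof of conclusion \ref{c.reg}]
Let $u\in\mathcal A$ with $\sup\omega_u<\theta$, and let $\varepsilon>0$. Apply Lemma \ref{l.smooth} repeatedly, with parameters $2^{-n}\theta$, $2^{-n-2}\theta$ and $2^{-n}\varepsilon$ at step $n\ge0$. The resulting sequence converges in $L^\infty$ and in $\E_1$ to a compactly supported $\tilde u$ with $\omega_{\tilde u}\equiv0$. Thus
\[\tilde u\in\F\cap C_c(X),\qquad\|\tilde u-u\|_\infty\le2\theta,\qquad\E_1(\tilde u-u)\le4\varepsilon^2 .\]
By Lemma \ref{l.cut}, $\F\cap C_c(X)$ is dense in $\F$.

Now take for $u$ a cutoff function from Lemma \ref{l.cut} with $k=10$, and let $\theta=1/8$. Then $\tilde u(x)\ge3/4$, while $\tilde u\le1/4$ outside $\overline B(x,\Lambda^{10}r)$. Since $x$ and $r$ are arbitrary, the algebra $\F\cap C_c(X)$ separates points and vanishes nowhere. By the Stone--Weierstrass theorem it is uniformly dense in $C_c(X)$.
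\end{proof}

\section{Some examples}\label{s.ex}

\begin{example}
Let a regular, strongly local form satisfy $\HKE(r^\beta)$, $\beta>1$, on a space whose metric is doubling. Choose any points $o_j\in X$ and scales $r_j>0$. After rescaling time and measure, the spaces $(X,r_j^{-1}d,o_j)$ satisfy \ref{A1}--\ref{A3} and \ref{A5}. By Gromov's compactness theorem, a subsequence converges to a doubling space, and Theorem \ref{t.main} applies. So every weak tangent and every asymptotic cone of $X$ carries a regular, strongly local form satisfying $\HKE(r^\beta)$, however $V(x,r)$ depends on $x$.
\end{example}

\begin{example}\label{ex.peano}
Let $\gamma:[0,1]\to[0,1]^2$ be Hilbert's curve. It is $1/2$-H\"older, measure preserving, and injective off a null set. Equip $X_j=[0,1]$ with Lebesgue measure, the form $\int|f'|^2$ on $H^1(0,1)$, and the metric
\[d_j(s,s')=|\gamma(s)-\gamma(s')|+j^{-1}|s-s'|^{1/2}.\]
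Then $V_j(s,r)\asymp\min(r^2,1)$ and $d_j(s,s')^4\lesssim|s-s'|^2$. The Gaussian bound for reflected Brownian motion gives the upper bound in $\HKE(r^4)$, uniformly in $j$. The spaces converge to the square, and the forms converge to the image of $\int|f'|^2$ under $\gamma$.

Take $s\ne s'$ with $\gamma(s)=\gamma(s')$. Then $f\mapsto f(s)-f(s')$ is a nonzero bounded functional on $H^1(0,1)$, and it vanishes on functions that come from continuous functions on the square. So the limit form is not regular.
\end{example}

We turn to Theorem \ref{t.ex}. We construct a space on which short bridges are confined, and then glue two copies of it along a set of small capacity. Confinement makes nearby bridges hit that set, so the lower bound holds across it.

\begin{proof}[Proof of Theorem \ref{t.ex}]
\emph{Step 1: a space of Laakso type.}
Let $\T=\mathbb R/\mathbb Z$. Put $\Pi_1=(4^{-1}\mathbb Z)/\mathbb Z$, and $\Pi_n=(4^{-n}\mathbb Z\setminus4^{1-n}\mathbb Z)/\mathbb Z$ for $n\ge2$. Each $\Pi_n$ is a union of cosets of $(2^{-n}\mathbb Z)/\mathbb Z$. We call these cosets the \emph{lamps of level $n$}. Let $\mathcal W$ be the set of all lamps. For a closed arc $J$ of length $|J|$, let $U(J)$ be the set of lamps disjoint from $J$. Define
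\[N(\ell)=\sum_{W\in\mathcal W}(1-\ell\cdot\#W)_+ .\]

Suppose that $2^{-k-1}\le|J|<2^{-k}$ with $k\ge1$. Then $J$ meets every lamp of level greater than $k$, and it meets each of the other lamps at most once. The union of the latter is $(4^{-k}\mathbb Z)/\mathbb Z$, and $N$ has slope $-4^k$ on this range of lengths. Also $N=0$ on $[1/2,\infty)$. Hence, for nondegenerate arcs $J$ and for $0<\ell\le\ell'\le1/2$,
\begin{equation}\label{e.N}
|\#U(J)-N(|J|)|\le1,\qquad\frac14\Big(\frac1\ell-\frac1{\ell'}\Big)\le N(\ell)-N(\ell')\le\frac1\ell-\frac1{\ell'}.
\end{equation}

Let $\Omega=\{\pm1\}^{\mathcal W}$, with uniform product measure $\nu$. For $\xi=(x,a)$ and $\xi'=(y,a')$ in $\T\times\Omega$, put
\[d_Y(\xi,\xi')=\inf\{|J|:x,y\in J,\ a=a'\text{ on }U(J)\}\le1/2 .\]
Taking unions of arcs shows that $d_Y$ is a pseudometric. It is continuous, since $U(J)$ is finite for nondegenerate $J$. It vanishes exactly when $x=y$ and $a,a'$ differ at most at the lamp containing $x$. Let $Y$ be the compact quotient, with the image $m$ of $\mathrm dx\otimes\nu$. The quotient map is injective off a null set.

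\emph{Step 2: volumes.} We claim that
\begin{equation}\label{e.vol}
m(B(\xi,r))\asymp2^{-N(r)}\qquad(\xi\in Y,\ r>0).
\end{equation}
We may assume $r\le1/8$. For an arc $J$, let $H(J)=\{a':a'=a\text{ on }U(J)\}$, so that $\nu(H(J))=2^{-\#U(J)}$.

Every arc through $x$ of length less than $r$ lies in one of $O(1/r)$ fixed arcs of length $r+r^2$. For each of these, $\nu(H(J))\lesssim2^{-N(r)}$ by \eqref{e.N}. Since $y$ ranges over an arc of length $2r$, the upper bound follows.

For the lower bound, let $J_i$ be the arc of length $r-r^2$ with left endpoint $x-r/4-ir^2$, for $0\le i\le1/(4r)$. All these arcs contain $[x-r/4,x+r/4]$. We have
\[\#(U(J_i)\cup U(J_k))=\#U(J_i)+\#U(J_k)-\#U(J_i\cup J_k).\]
So \eqref{e.N} gives $\nu(H(J_i))\asymp2^{-N(r)}$ and $\nu(H(J_i)\cap H(J_k))\lesssim2^{-N(r)-|i-k|/8}$. By the Cauchy--Schwarz inequality, $\nu(\bigcup_iH(J_i))\gtrsim r^{-1}2^{-N(r)}$. This proves \eqref{e.vol}.

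\emph{Step 3: the diffusion.} For finite $A\subset\mathcal W$, let $\chi_A(a)=\prod_{W\in A}a_W$. Expand $f\in L^2(m)$ as $\sum_Af_A(x)\chi_A(a)$. Let $\F_Y$ consist of those $f$ for which each $f_A$ lies in $H^1(\T)$ and vanishes on the lamps in $A$, and
\[\E_Y(f):=\sum_A\int_\T|f_A'|^2\dif x=\iint|\partial_xf|^2\dif x\dif\nu<\infty.\]
This form is closed, and the finite sums are dense in its domain. The finite sums are exactly the functions on $Y$ that depend on finitely many lamps and are $H^1$ in $x$. They form an algebra of continuous functions that contains the constants, separates points and is stable under the unit contraction. So $\E_Y$ is a regular Dirichlet form. The last expression above shows that it is strongly local.

Let $\gamma$ be Brownian motion on $\T$ with generator $\partial_x^2$, started at a point $x$ that lies on no lamp. For each lamp $W$, attach an independent uniform sign to every component of $\{u\ge0:\gamma_u\notin W\}$, except that the initial component receives $a_W$. Let $\X_u\in Y$ consist of $\gamma_u$ and the current signs. This Markov process is continuous, because $d_Y(\X_u,\X_{u'})\le|\gamma[u,u']|$. Its semigroup acts on $f_A\chi_A$ by killing $\gamma$ on the lamps in $A$. So it is the diffusion of $\E_Y$.

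Write $J=\gamma[0,t]$. Let $\mathbf W=\mathbf W^t_{x,y}$ be the Brownian bridge measure, with total mass equal to the heat kernel of $\T$. For a path functional $\Theta$ with values in $[0,1]$, the measure $\mathbb E_\xi[\Theta(\gamma);\X_t\in\cdot\,]$ has density
\[p_t[\Theta](\xi,\xi')=\int2^{\#U(J)}\one_{\{a=a'\text{ on }U(J)\}}\,\Theta\dif\mathbf W.\]
The heat kernel of $\E_Y$ is $p_t=p_t[1]$.

\emph{Step 4: gluing.} Let $j\ge3$ and $h=2^{-j}$. At least $3\cdot2^{j-3}\ge j$ lamps of level $j$ have distance at least $h/4$ from $0$. Let $A_j$ consist of $j$ of them, and put
\[K_j=\{(0,a):a=1\text{ on }A_j\},\qquad K_\infty=\{(0,a):a\in\Omega\}.\]
For $j\le\infty$, let $X_j$ consist of two copies of $Y$ glued along the closed set $K_j$. Let $m_j$ equal $m$ on each sheet. The glued metric $D_j\le1$ equals $d_Y$ within a sheet, and equals $\min_{z\in K_j}(d_Y(\xi,z)+d_Y(z,\xi'))$ between the sheets. Its balls satisfy \eqref{e.vol}, uniformly in $j$.

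For $j<\infty$, let $\F_j$ be the set of pairs $(f_+,f_-)\in\F_Y^2$ that agree q.e.\ on $K_j$, and put $\E_j(f)=\E_Y(f_+)+\E_Y(f_-)$. Under the splitting into even and odd parts, $\E_j$ is the direct sum of $\E_Y$ and of its part on $Y\setminus K_j$. So it is a regular, strongly local Dirichlet form. Let $p_t^\circ$ be the kernel of $\X$ killed on $K_j$. Then the heat kernel of $\E_j$ is
\begin{equation}\label{e.sheets}
p^j_t=\tfrac12(p_t+p_t^\circ)\ \text{ within a sheet},\qquad p^j_t=\tfrac12(p_t-p_t^\circ)\ \text{ between the sheets}.
\end{equation}

\emph{Step 5: the upper bound.} In Steps 5 and 6 we take $t\le t_0$, where $t_0$ is a small absolute constant. First observe that
\[2^{\#U(J)}\asymp1+\int_0^{1/2}(\ell-|J|)_+\,\ell^{-4}2^{N(\ell)}\dif\ell .\]
This is clear if $|J|>1/4$. Otherwise, restrict the integral to $[|J|,|J|+|J|^2]$ to bound it from below. To bound it from above, substitute $u=1/|J|-1/\ell$; by \eqref{e.N} it is at most $2^{N(|J|)}\int_0^\infty u2^{-u/4}\dif u$. Writing $I=(\alpha,\alpha+\ell)$, we obtain
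\begin{equation}\label{e.mix}
\int2^{\#U(J)}\Theta\dif\mathbf W\asymp\int\Theta\dif\mathbf W+\int_0^{1/2}\frac{2^{N(\ell)}}{\ell^4}\int_\T\int\one_{\{J\subset I\}}\Theta\dif\mathbf W\dif\alpha\dif\ell .
\end{equation}
By its sine expansion, the Dirichlet heat kernel of $I$ satisfies
\begin{equation}\label{e.kI}
k^I_u(x,y)\asymp\ell^{-1}e^{-\pi^2u/\ell^2}\sin\frac{\pi(x-\alpha)}\ell\sin\frac{\pi(y-\alpha)}\ell\qquad(u\ge\ell^2,\ x,y\in I).
\end{equation}

Define the continuous, strictly decreasing function
\[w(t)=\int_0^{1/2}\ell^{-4}2^{N(\ell)}e^{-\pi^2t/\ell^2}\dif\ell .\]
By \eqref{e.N}, $1/(4\ell)-1/2\le N(\ell)\le1/\ell$. It follows that, for an absolute $b\in(0,1/2)$,
\begin{equation}\label{e.w}
e^{2b/t}\le w(t)\le e^{C/t}.
\end{equation}
For the lower bound, integrate over $[ut,2ut]$ with $u$ a large constant. The range $\ell\le t$ contributes $O(1)$ to $w(t)$. On the range $\ell\ge t/b$ we have $2^{N(\ell)}\le e^{b/t}$. So the range $t\le\ell\le t/b$ contributes at least $w(t)/2$.

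In \eqref{e.mix}, use \eqref{e.kI} for $\ell\le t/b$. For the other terms, use that $\mathbf W$ has mass $O(t^{-1/2})$. This gives $p_t\lesssim w(t)$.

Now suppose that two points of $X_j$ are at $D_j$-distance at least $2t/b$. Every path contributing to \eqref{e.sheets} then has $|J|\ge t/b$. For points on different sheets, this holds because the path must visit $K_j$. Hence $p^j_t\lesssim t^{-1/2}e^{b/t}\lesssim e^{-b/(2t)}w(t)$ at such pairs. As $D_j\le1$, we conclude that
\begin{equation}\label{e.exup}
p_t^j\lesssim w(t)\exp(-cD_j/t).
\end{equation}

\emph{Step 6: the lower bound.} Let $\varepsilon=1/128$. We claim that, uniformly in $j$,
\begin{equation}\label{e.exlow}
p_t^j\gtrsim w(t)\quad\text{a.e.\ on }\{D_j<\varepsilon t\}.
\end{equation}
For such a pair of points, $y\in J_0:=[x-\varepsilon t,x+\varepsilon t]$ and $a=a'$ on $U(J_0)$. Consider the arcs $I$ with $t\le\ell\le t/b$ whose middle half contains $J_0$. For each $\ell$, the admissible $\alpha$ form a set of measure at least $\ell/4$. Let $\mathbf P^I$ be $\mathbf W$ conditioned on $J\subset I$.

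A path in $I$ that misses an endpoint of $J_0$ stays in one of two arcs of length $3\ell/4$. Since $t/\ell^2\ge b^2/t$, \eqref{e.kI} shows that $\mathbf P^I(J\supset J_0)\to1$ uniformly as $t\downarrow0$. Apply \eqref{e.mix} to $\Theta\one_{\{J\supset J_0\}}$. For $t_0$ small, we obtain
\begin{equation}\label{e.princ}
\mathbf E^I\Theta\gtrsim1\text{ for all these }I\quad\Longrightarrow\quad p_t[\Theta](\xi,\xi')\gtrsim w(t).
\end{equation}
With $\Theta=1$, this proves \eqref{e.exlow} within a sheet.

For points on different sheets, $d_Y(\xi,K_j)<\varepsilon t$, and so $0\in J_0$. We have $p_t-p_t^\circ\ge p_t[\Theta]$ whenever $\Theta(\gamma)$ is a lower bound for the conditional probability, given $\gamma$ and $\X_t$, of hitting $K_j$ by time $t$. It remains to find such a $\Theta$ with $\mathbf E^I\Theta\gtrsim1$.

\emph{Case $h>t/16$.} An arc through $0$ of length less than $\varepsilon t$ misses the lamps in $A_j$, so $a=1$ on $A_j$. The arc $(-t/64,t/64)$ misses them too. We may therefore take for $\Theta$ the indicator that $\gamma$ hits $0$ before leaving this arc. With probability at least $c$, Brownian motion from $x$ does so by time $\ell^2/2$, remains in $I$ until time $\ell^2$, and is then in the middle half of $I$. On this event, the density of $\mathbf P^I$ with respect to Wiener measure up to time $\ell^2$ is $k^I_{t-\ell^2}(\gamma_{\ell^2},y)/k^I_t(x,y)\gtrsim1$. So $\mathbf E^I\Theta\gtrsim1$.

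\emph{Case $h\le t/16$.} Call an excursion of $\gamma$ from $0$ \emph{long} if its height is at least $h$. Let $n(\gamma)$ be the number of long excursions completed by time $t$. Each of them meets all lamps in $A_j$. Consider the signs on $A_j$ at the ends of the first $n(\gamma)-1$ long excursions. Given $\gamma$, they are uniform, mutually independent, and independent of $\X_t$. Since $2^{-\#A_j}=h$, we may take
\[\Theta=1-(1-h)^{(n(\gamma)-1)_+}.\]

A long Brownian excursion reaches height $\ell/8$ with probability $8h/\ell\le1/2$. Hence, with probability at least an absolute $c_1>0$, Brownian motion from $0$ completes $\lceil\ell/h\rceil$ long excursions before it leaves $(-\ell/8,\ell/8)$. Choose an absolute $T_0$ such that this exit time exceeds $T_0\ell^2$ with probability at most $c_1/2$. Let $\tau\in[(T_0+2)\ell^2,2(T_0+2)\ell^2]$. By the strong Markov property, Brownian motion from the middle half of $I$ does all of the following with probability at least $c$: it stays in $I$ up to time $\tau$, completes at least $\ell/h$ long excursions, and ends in the middle half.

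Divide $[0,t]$ into $n\asymp t/\ell^2$ blocks of length $3\tau$, with $\tau$ in the above range. Under $\mathbf P^I$, the blocks are independent given their endpoints. If a block has endpoints $z,z'$, then its middle third has density
\[k^I_\tau(z,\gamma_0)\,k^I_\tau(\gamma_\tau,z')/k^I_{3\tau}(z,z')\]
with respect to killed Brownian motion started from Lebesgue measure on $I$. By \eqref{e.kI}, this density is at least $c/\ell$ when $\gamma_0$ and $\gamma_\tau$ lie in the middle half. So each block contains at least $\ell/h$ long excursions with conditional probability at least $c$. Therefore, with probability at least $c$,
\[n(\gamma)\ge\max\{2,\,cn\ell/h\}\gtrsim1/h.\]
Thus $\mathbf E^I\Theta\gtrsim1$, and \eqref{e.exlow} follows from \eqref{e.princ}.

\emph{Step 7: the estimates $\HKE(\Psi)$.} For $t\ge t_0$, the semigroup property gives $p_t^j\lesssim1$. We also have $p^j_t\gtrsim1$ on $\{D_j<\varepsilon t/8\}$. To see this for $t\le16/\varepsilon$, put $n=\lceil t/t_0\rceil$. Traverse the arcs in the definition of $D_j$, changing signs as the lamps are met. This joins the two points by $n$ steps, each of length less than $\varepsilon t/(4n)$. Apply \eqref{e.exlow} at time $t/n$, and integrate over balls of radius $\varepsilon t/(4n)$ around the intermediate points. At $t=16/\varepsilon$ the bound covers all pairs, and it then persists by conservativeness.

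Define $\sigma(t)$ by $2^{N(\sigma(t))}=w(t)$ for $0<t\le t_0$, and by $\sigma(t)=t\sigma(t_0)/t_0$ for $t\ge t_0$. Put $\sigma(0)=0$. By \eqref{e.N} and \eqref{e.w}, $\sigma$ is an increasing homeomorphism with $\sigma(t)\asymp t$. Set
\[d_j=\sqrt{D_j},\qquad\Psi^{-1}=\sqrt\sigma .\]
Then $\Psi(r)\asymp r^2$ and $\Phi(s)\asymp s^2$. By \eqref{e.vol}, a $d_j$-ball of radius $\Psi^{-1}(t)$ has volume comparable to $1/w(t)$ for $t\le t_0$, and to $1$ for $t\ge t_0$. So \eqref{e.exup}, \eqref{e.exlow} and the previous paragraph give \ref{A1}. Conditions \ref{A2}, \ref{A3}, \ref{A5} and \ref{H} are immediate.

\emph{Step 8: the limit.} The arc $[0,h]$ meets all lamps in $A_j$. So every point of $K_\infty$ is within $d_Y$-distance $h$ of $K_j$, and $0\le D_j-D_\infty\le2h$. Thus the natural maps $X_j\to X_\infty$ are approximate isometries, and \ref{A4} holds. These maps preserve measure and are bijective up to null sets. Hence all the $L^2$ spaces are identified with $L^2(Y)^2$, and weak and strong convergence have their usual meaning.

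Suppose that a subsequence of $\E_j$ Mosco converges to $(\E_\infty,\F_\infty)$. By lower semicontinuity of $\E_Y$, we have $\E_\infty(f)\ge\E_Y(f_+)+\E_Y(f_-)$. So
\[\mathcal L(f):=(f_+)_\emptyset(0)-(f_-)_\emptyset(0)\]
is a bounded functional on $\F_\infty$. It vanishes on $\F_\infty\cap C(X_\infty)$, because $(f_\pm)_\emptyset(x)=\int f_\pm(x,a)\dif\nu(a)$ and the two sheets are glued along all of $K_\infty$.

On the other hand, consider
\[u_j(x,a)=1-(1-4|x|/h)_+\one_{\{a=1\text{ on }A_j\}}.\]
This function is continuous on $Y$, belongs to $\F_Y$, and vanishes on $K_j$. Its energy is $\E_Y(u_j)=2^{-j}\cdot8/h=8$. Hence $\E_j((u_j,-u_j))=16$, while $(u_j,-u_j)\to(1,-1)$ in $L^2$. So $(1,-1)\in\F_\infty$, and $\mathcal L((1,-1))=2$. Continuous functions are therefore not dense in $\F_\infty$.
\end{proof}

\begin{remark}
Two questions are left open. Both concern only limits of infinite Hausdorff dimension.
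\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item The spaces in Theorem \ref{t.ex} are not length spaces. We do not know whether regularity can fail for a limit of length spaces.
\item We do not know whether conclusions \ref{c.meas}--\ref{c.mosco} hold when neither \ref{D} nor \ref{H} is assumed.
\end{enumerate}
\end{remark}

\end{document}
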